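\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\re}{Re}

\title{Duals of Anisotropic Voronoi Diagrams are Embedded Away from Orphans in the Plane, and May Fold in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask what must be assumed of an anisotropic Voronoi diagram for its straight-line dual to be embedded.
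In the plane, it is enough to leave the orphans out: in \emph{every} diagram, the dual of the cells that contain their sites is an embedded mesh with convex faces.
If the cell boundaries are tame, $k$ orphans leave at most $k$ holes in this mesh.
The holes cannot always be filled, since the full dual may contain no triangulation.
In every dimension $d\ge3$, orphan-freedom does not suffice, which answers a question of Canas and Gortler.
Indeed, the dual may fold even if the diagram is homeomorphic to an ordinary Voronoi diagram and the metric is arbitrarily close to Euclidean.
We find the condition that takes its place.
In any dimension, the dual of a generic diagram with bounded anisotropy triangulates the convex hull of the sites if and only if a certain determinant is positive at each Voronoi vertex.
This holds when each dual simplex is wider than its squared circumradius times the rate of change of the metric, and for $d\ge 3$ this bound is sharp, including its constant.
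\end{abstract}

\newpage

\section{Introduction}

The Delaunay triangulation is obtained from the Voronoi diagram by joining the sites of neighboring regions with straight simplices, and most of its uses depend on the fact that these simplices do not overlap~\cite{Delaunay}.
Anisotropic meshing calls for the same construction with a metric that varies from point to point.
In that setting, overlaps do occur, and one needs conditions that exclude them.

Since geodesic distances are costly, Labelle and Shewchuk~\cite{LS} measure the distance from a site to a point using the metric at the site, and Du and Wang~\cite{DW} use the metric at the point.
In both cases a Voronoi region may break into several cells, and those that miss their site are called \emph{orphans}.
For the diagrams of Du and Wang, Canas and Gortler~\cite{CG} proved that the dual of an orphan-free diagram in the plane is an embedded mesh with convex faces, which covers the convex hull of the sites if the anisotropy is bounded.
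They later extended this to convex divergences~\cite{CG15}, assuming differentiability, a form of bounded anisotropy, and regularity of the Voronoi vertices and region boundaries.
Neither theorem applies once a single orphan is present.
Both papers close by asking whether the result holds in higher dimensions, where conditions for orphan-freedom are available~\cite{avd}.

There has been evidence that it does not.
Canas and Gortler observe that an arrangement with an inverted tetrahedron can have empty circumscribing balls~\cite[Sec.~7]{CG15}, so that their proof does not carry over.
Boissonnat, Dyer, Ghosh and Martynchuk~\cite{BDGM} construct geodesic Voronoi diagrams of dense point sets in which a tetrahedron has two circumcenters, and the dual is not a manifold.
They point out that this obstruction will be met in any extension of~\cite{CG}.
Their defect is visible in the topology of the primal, which leaves open whether a topologically correct primal has an embedded dual.
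Positive results for geodesic diagrams in higher dimensions require the sites to form a net that is \emph{protected}, meaning that no site comes close to a Delaunay ball without being on it~\cite{BDG,BRW}.

In this paper, we remove the orphan-freedom hypothesis from the planar theorem, and settle the question in higher dimensions.
In the plane, the dual of the non-orphan cells is always embedded (Thm.~\ref{th:plane}).
For $d\ge3$, a diagram can have exactly the topology of an ordinary one and still have a folded dual (Thm.~\ref{th:fold}).
What decides embedding in general is a sign at each Voronoi vertex (Thm.~\ref{th:sign}), and this leads to a sharp bound on how flat a dual simplex may safely be (Thm.~\ref{th:width}).

Several of our tools have precedents.
The planar proof rests on the invariance of crossing numbers, as in the Hanani--Tutte theorem and its use for Delaunay graphs of pseudo-disks (see~\cite{KP}), although our balls are not pseudo-disks.
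Cao, Edelsbrunner and Tan~\cite{CET} prove an embedding theorem for the connected regions obtained by flooding a Euclidean pixel grid.
The orientation of dual triangles is central to the planar results of~\cite{LS}, and mapping a space to a nerve by a partition of unity is classical.
Our folded example borrows from~\cite{BDGM} the idea of nearly cocircular sites, with a metric that varies along the axis of the circle.

\section{Setup}\label{sec:setup}

Let $V\subset\R^d$ be a finite set of sites that affinely spans $\R^d$, and let $C=\conv V$.
A \emph{divergence} is a continuous function $D:\R^d\times\R^d\to\R$ such that, for each $p$, the function $D(\cdot,p)$ is smallest at $p$, and satisfies
\[ D(x,p)<\max\{D(x',p),D(x'',p)\} \]
whenever $x$ lies strictly between two distinct points $x',x''$.
This includes the divergences of~\cite{CG15}.
The main example is the (squared) \emph{anisotropic} distance of~\cite{DW},
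\[ D(x,p)=(x-p)^tQ_p(x-p), \]
where the metric $Q$ is a continuous field of symmetric positive definite matrices.
It has \emph{bounded anisotropy} if the ratio of the extreme eigenvalues of $Q_p$ is bounded independently of $p$.

\medskip
\noindent{\bf Primal diagram}.
Let $S(p)$ be the set of sites that minimize $D(\cdot,p)$.
The closed and open regions of a site $v$ are
\[ R(v)=\{p: v\in S(p)\},\qquad U(v)=\{p: S(p)=\{v\}\}. \]
The components of $U(v)$ are its \emph{cells}.
The one containing $v$ is the \emph{main cell} $M(v)$, and the others are orphans.
A point $p$ is a \emph{tie} if $|S(p)|\ge2$, and a \emph{Voronoi vertex} if $|S(p)|\ge d+1$.
A \emph{Delaunay simplex} is a nonempty subset of some $S(p)$.

The three lemmas of this section are proved in Appendix A.
The first isolates the only geometric fact that the planar embedding theorem needs.

\begin{definition}
For $p\in\R^d$ and $\emptyset\ne\sigma\subseteq V$, the pair $(p,\sigma)$ is \emph{clear} if
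$V\cap\conv(\{p\}\cup\tau)=\tau$ for every nonempty $\tau\subseteq\sigma$.
\end{definition}

\begin{lemma}\label{lem:clear}
The pair $(p,S(p))$ is clear for every $p$.
\end{lemma}

To cover the convex hull, we also need some control at infinity.

\begin{definition}
The diagram is \emph{proper} if, for each $y\in\inter C$, every point $p$ of sufficiently large norm satisfies $\min_{v\in V}D(v,p)<D(y,p)$.
\end{definition}

Since the sublevel sets of $D(\cdot,p)$ are convex, in a proper diagram each $y\in\inter C$ satisfies
\begin{equation}\label{eq:far}
y\notin\conv(\{p\}\cup S(p))\quad\text{for all $p$ of sufficiently large norm.}
\end{equation}

\begin{lemma}\label{lem:proper}
The diagram is proper if $D$ is anisotropic with bounded anisotropy.
It is also proper if $d=2$ and $D$ satisfies the bounded anisotropy assumption of~\cite{CG15}.
\end{lemma}

We will often replace a set of nearest sites by a continuous average.
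Given continuous functions $f_v:\R^d\to[0,\infty)$, $v\in V$, and $\eta>0$, let
$Z(p)=\{v:f_v(p)=0\}$ and $Z_\eta(p)=\{v:f_v(p)<\eta\}$.
On the open set where $Z_\eta(p)\neq\emptyset$, define the continuous functions
\begin{equation}\label{eq:blend}
\lambda_v(p)=\frac{\max\{\eta-f_v(p),0\}}{\sum_{w}\max\{\eta-f_w(p),0\}},\qquad
\varphi(p)=\sum_{v}\lambda_v(p)\,v\ \in\ \conv Z_\eta(p).
\end{equation}
Call a property of pairs $(p,\sigma)$ \emph{stable} if it passes to nonempty subsets of $\sigma$ and, for fixed $\sigma$, holds on an open set of points $p$.
Being clear is stable.
So are $y\notin\conv\sigma$ and $y\notin\conv(\{p\}\cup\sigma)$, for a fixed $y$, and so is being a Delaunay simplex.

\begin{lemma}\label{lem:blend}
Suppose that, for all $p$ in a compact set $K$, the set $Z(p)$ is nonempty and $(p,Z(p))$ has a given stable property.
Then, for all small enough $\eta$, the pair $(p,Z_\eta(p))$ has this property for all $p\in K$.
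\end{lemma}

\noindent{\bf Dual of the main cells}.
Let $d=2$.
A site $v$ \emph{reaches} $p$ if there is a path $\alpha:[0,1]\to\R^2$ from $v$ to $p$ with $\alpha(t)\in U(v)$ for all $t<1$.
Let $A(p)\subseteq S(p)$ be the set of sites that reach $p$.
The \emph{main dual} consists of the points, segments and polygons $\conv A(p)$, together with their vertices and edges.
A \emph{hole} is a bounded component of the complement of their union.

The diagram is \emph{tame} if the ties have empty interior, and each site reaches every point in the closure of its main cell.
This holds when the cells are the faces of a finite graph embedded in the sphere, as in~\cite{CG}.
The main dual is then what remains of the usual dual when the orphans are ignored, and it is the whole dual if there are none.

\medskip
\noindent{\bf Dual mesh in any dimension}.
The \emph{dual mesh} consists of the sets $\conv S(c)$, one for each Voronoi vertex $c$, together with their faces.
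It is \emph{embedded} if distinct Voronoi vertices give distinct $d$-simplices, any two of which meet in a common, possibly empty, face.

\section{Summary of Results and Outline}

Our first result is that \emph{the main dual of every planar diagram is embedded} (Thm.~\ref{th:plane}).
No assumption is made on orphans, smoothness, anisotropy, or degeneracies.
In a tame diagram, orphans account for all that is missing from the main dual, and each is responsible for at most one hole.
For orphan-free diagrams we recover the embedding and covering theorems of~\cite{CG,CG15}.
The natural next claim would be that the Delaunay triangles always include a triangulation of $C$.
For proper diagrams whose ties have empty interior, we prove this in the absence of orphans, however wild the boundaries, and show that it is false in their presence (Thm.~\ref{th:pentagon}).

Our second result is that \emph{for $d\ge3$ the topology of the primal does not guarantee an embedded dual} (Thm.~\ref{th:fold}).
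More precisely, no condition can suffice if it is invariant under homeomorphisms and is satisfied by generic ordinary Voronoi diagrams.
This rules out orphan-freedom, and also the requirement that all Voronoi faces be contractible.

Our third result is that \emph{in any dimension, the dual mesh of a generic proper diagram is embedded exactly when all Voronoi vertices are positive} (Thm.~\ref{th:sign}).
It yields the sufficient condition $\width>\kappa r^2$ on each simplex (Thm.~\ref{th:width}), where $r$ is the circumradius and $\kappa$ the rate of change of the metric.
The sites need not form a net or be protected, and orphans are allowed.

Sections~\ref{sec:plane} and~\ref{sec:high} develop the planar and the general arguments, and Sec.~\ref{sec:final} assembles the theorems.
The counterexamples are in Sec.~\ref{sec:examples}.

\section{Dual of an Arbitrary Diagram (Part I: the plane)}\label{sec:plane}

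It costs nothing to work more generally.
A \emph{labeling} of a set $\Omega$, with $V\subseteq\Omega\subseteq\R^2$, assigns to each $p\in\Omega$ a nonempty set $L(p)\subseteq V$ such that $(p,L(p))$ is clear.
No continuity is required.
A site $v\in L(p)$ reaches $p$ if there is a path $\alpha$ in $\Omega$ from $v$ to $p$ with $L(\alpha(t))=\{v\}$ for $t<1$, and $A(p)$ is defined as before.
By Lem.~\ref{lem:clear}, $S$ is a labeling of the plane.

Let $a,b$ be sites, and $\gamma$ a path in $\Omega$.
A \emph{shadow} of $\gamma$ on $[a,b]$ is a path $\bar\gamma$ with
$\bar\gamma(t)\in\conv\big(L(\gamma(t))\cap\{a,b\}\big)$ for all $t$.
The definition of a clear pair gives at once:

\begin{lemma}\label{lem:shadow}
The linear homotopy between a path and its shadow on $[a,b]$ avoids all sites other than $a$ and $b$.
\end{lemma}

If $a,b\in A(p)$ are distinct, a \emph{link} from $a$ to $b$ through $p$ follows a path by which $a$ reaches $p$, pauses at $p$, and then follows backwards a path by which $b$ reaches $p$.
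It has a shadow that stays at $a$, moves linearly from $a$ to $b$ during the pause, and then stays at $b$.

\begin{lemma}\label{lem:cross}
If $p\ne q$, and $a,b\in A(p)$ and $a',b'\in A(q)$ are four distinct sites, then the segments $[a,b]$ and $[a',b']$ are disjoint.
\end{lemma}
\begin{proof}
Let $\gamma$ be a link from $a$ to $b$ through $p$, and $\gamma'$ a link from $a'$ to $b'$ through $q$.
Apart from $p$, the points of $\gamma$ have label $\{a\}$ or $\{b\}$, while the label of every point of $\gamma'$ contains $a'$ or $b'$.
So the links could only meet at $p$.
By symmetry, they could only meet at $q$, and hence they are disjoint.
The map $G(s,t)=\gamma(s)-\gamma'(t)$ therefore has no zero on $[0,1]^2$, and its restriction to the boundary of the square has winding number zero about the origin.

Deform both links linearly to their shadows.
The endpoints stay fixed and, by Lem.~\ref{lem:shadow}, neither path ever meets an endpoint of the other.
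Thus $G$ remains nonzero on the boundary of the square, and the winding number remains zero.

Neither segment contains a third site, so if they meet, they cross transversally at interior points.
In that case, the final map $G$ takes the boundary of the square once around the parallelogram $[a,b]-[a',b']$, which has the origin in its interior.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:theta}
If $p\neq q$, then $|A(p)\cap A(q)|\le2$.
\end{lemma}
\begin{proof}
Suppose that three sites reach both points.
For each such site $v$, the union of its two paths contains a simple arc $\theta_v$ from $p$ to $q$ whose other points have label $\{v\}$.
The three arcs meet only at $p$ and $q$.
Hence one of them, say $\theta_w$, runs inside the Jordan curve $J=\theta_u\cup\theta_v$ formed by the other two.
The site $w$ is joined to $\theta_w$ through points with label $\{w\}$, so it is inside $J$ as well.
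However, if we parametrize $J$ with pauses at $p$ and $q$, it has a closed shadow on $[u,v]$.
By Lem.~\ref{lem:shadow}, $J$ is contractible in $\R^2\setminus\{w\}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:complex}
In any labeling, $\conv A(p)$ has vertex set $A(p)$ and contains no other site.
If $p\ne q$, then $\conv A(p)\cap\conv A(q)$ is empty, a common vertex, or a common edge.
\end{lemma}
\begin{proof}
The first claim holds because $(p,L(p))$ is clear.
Let $P=\conv A(p)$, $P'=\conv A(q)$, and $I=A(p)\cap A(q)$.
An extreme point of $P\cap P'$ is either a vertex of one of them, and then belongs to $I$ by the first claim, or a transversal crossing of two edges with four distinct endpoints.
The latter is excluded by Lem.~\ref{lem:cross}.
So $P\cap P'=\conv I$, where $|I|\le2$ by Lem.~\ref{lem:theta}.
If $\conv I$ were a diagonal of $P$, it would cross the segment between two other vertices of $P$, which contradicts Lem.~\ref{lem:cross} since $I\subseteq A(q)$.
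The same applies to $P'$.
\end{proof}

We now turn to what the main dual covers.
The following is a statement of Knaster--Kuratowski--Mazurkiewicz type.

\begin{lemma}\label{lem:cover}
Let nonempty closed sets $X_v$, $v\in V$, cover a closed disk $B$, and let $Z(p)=\{v:p\in X_v\}$.
If $y\in\inter B$ and $y\notin\conv(\{p\}\cup Z(p))$ for all $p\in\partial B$, then $y\in\conv Z(p)$ for some $p\in B$.
\end{lemma}
\begin{proof}
Suppose not, and use~\eqref{eq:blend} with $f_v=\dist(\cdot,X_v)$.
By Lem.~\ref{lem:blend}, for small $\eta$ the map $\varphi$ misses $y$ on $B$, and the segment $[p,\varphi(p)]$ misses $y$ for every $p\in\partial B$.
By the first fact $\varphi|_{\partial B}$ has winding number zero about $y$, and by the second it has winding number one.
\end{proof}

The next two lemmas are proved in Appendix B.

\begin{lemma}\label{lem:holes}
The main dual of a tame diagram with $k$ bounded orphans has at most $k$ holes.
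\end{lemma}

\begin{lemma}\label{lem:wild}
If a planar diagram is proper and orphan-free, and its ties have empty interior, then $C$ has a triangulation by Delaunay triangles with vertex set $V$.
\end{lemma}

\section{Dual of an Arbitrary Diagram (Part II: higher dimensions)}\label{sec:high}

The argument of Lem.~\ref{lem:cross} breaks down in $\R^3$.
There one must compare an edge with a triangle, and nothing prevents the edge from passing through a side of the triangle as they are straightened.
We compare orientations instead.

\begin{definition}\label{def:generic}
A diagram in $\R^d$ is \emph{generic} if every Voronoi vertex $c$ has exactly $d+1$ nearest sites $v_0,\dots,v_d$, the functions $F_i=D(v_i,\cdot)$ are $\mathcal C^1$ near $c$, and
\[ J(c)=\det\big[v_i-v_0\big]_{i=1}^d\cdot\det\big[\nabla F_0(c)-\nabla F_i(c)\big]_{i=1}^d\ \ne\ 0 . \]
The vertex $c$ is \emph{positive} or \emph{negative} according to the sign of $J(c)$.
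\end{definition}

The value $J(c)$ does not depend on the order of the sites.
For the Euclidean metric $\nabla F_0-\nabla F_i=2(v_i-v_0)$, and all vertices are positive.
In general, the dual mesh covers the convex hull exactly once if its simplices are counted with these signs.

\begin{lemma}\label{lem:degree}
A generic proper diagram has finitely many Voronoi vertices, and
\begin{equation}\label{eq:degree}
\sum_{c\,:\ y\in\conv S(c)}\sgn J(c)=1\qquad\text{for almost every }y\in C.
\end{equation}
Moreover, if the simplices are oriented by $\R^d$, the boundary of the simplicial chain $\sum_c\sgn J(c)\,S(c)$ involves only facets that lie in $\partial C$.
\end{lemma}

The passage from this to a triangulation is a known criterion (see~\cite[Sec.~4.5]{DRS}).
Both lemmas are proved in Appendix C.

\begin{lemma}\label{lem:face}
Suppose that finitely many $d$-simplices with disjoint interiors have union $C$, and that each of their facets not contained in $\partial C$ is a facet of a second simplex.
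Then any two of them meet in a common face.
\end{lemma}

Now let $D$ be anisotropic, with $Q$ of class $\mathcal C^1$.
At a Voronoi vertex $c$, measure all lengths in the constant metric $Q_c$.
Let $r(c)$ be the distance from $c$ to its nearest sites, and let $\width(c)$ be the least distance between two parallel hyperplanes that enclose $S(c)$.
The rate of change of the metric is
\[ \kappa(c)=\max\big\{\,|w^t(\partial_uQ)_c\,w|\ :\ u^tQ_cu=w^tQ_cw=1\big\}, \]
where $\partial_u$ is the derivative along $u$.

\begin{lemma}\label{lem:width}
If $|S(c)|=d+1$ and $\width(c)>\kappa(c)\,r(c)^2$, then $J(c)>0$.
\end{lemma}
\begin{proof}
A linear change of coordinates leaves $J,r,\kappa$ and the width unchanged, so assume that $Q_c=I$.
Then $\nabla F_i(c)=-2(v_i-e_i-c)$, where the vector $e_i$ is defined by
\[ e_i^tu=\tfrac12(v_i-c)^t(\partial_uQ)_c(v_i-c)\quad\text{for all }u. \]
Thus $\|e_i\|\le\kappa r^2/2$.
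If the points $v_i-s\,e_i$ lay in a hyperplane for some $s\in[0,1]$, the width would be at most $\kappa r^2$.
Hence the simplices $(v_i)$ and $(v_i-e_i)$ are nondegenerate and equally oriented, which means that $J(c)>0$.
\end{proof}

\section{Final Results}\label{sec:final}

Section~\ref{sec:plane} gives the following.

\begin{theorem}\label{th:plane}
Consider the Voronoi diagram of any sites in the plane, with respect to any divergence.
\begin{itemize}
\item[(i)] The main dual is an embedded mesh with strictly convex faces, and each face is dual to exactly one Voronoi vertex.
\item[(ii)] If the diagram is tame and has $k$ bounded orphans, the main dual has at most $k$ holes.
\item[(iii)] If the diagram is tame and proper, every point of $C$ lies in the main dual, or in $\conv S(p)$ for some $p$ in the closure of the union of the orphans. In particular, without orphans the main dual covers $C$.
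\item[(iv)] If the diagram is proper and orphan-free, and its ties have empty interior, then $C$ has a triangulation by Delaunay triangles with vertex set $V$.
\end{itemize}
\end{theorem}
\begin{proof}
Parts (i), (ii) and (iv) are Lemmas~\ref{lem:complex}, \ref{lem:holes} and~\ref{lem:wild}.
For (iii), the sets $X_v=\overline{U(v)}\subseteq R(v)$ cover the plane.
Given $y\in\inter C$, by~\eqref{eq:far} we can apply Lem.~\ref{lem:cover} to a large disk, and obtain $p$ with $y\in\conv Z(p)\subseteq\conv S(p)$.
If $p$ is not in the closure of the union of the orphans, then $Z(p)=A(p)$ by tameness.
The claim extends to $\partial C$, because only finitely many closed convex sets are involved.
\end{proof}

Section~\ref{sec:high} gives an exact criterion in every dimension.

\begin{theorem}\label{th:sign}
For a generic proper diagram in $\R^d$, the following are equivalent:
\begin{itemize}
\item[(a)] the dual mesh is embedded;
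\item[(b)] the dual mesh is embedded and triangulates $C$, with vertex set $V$;
\item[(c)] every Voronoi vertex is positive.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (b) implies (a).
Under (a), almost every point of $\conv S(c)$ lies in no other simplex, so~\eqref{eq:degree} gives $J(c)>0$.
Under (c), equation~\eqref{eq:degree} shows that the simplices are distinct, have disjoint interiors, and cover $C$.
By the last part of Lem.~\ref{lem:degree}, each facet not in $\partial C$ belongs to a second simplex, so Lem.~\ref{lem:face} applies.
Finally, each site lies in some simplex, and is a vertex of it by Lem.~\ref{lem:clear}.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $Q$ have bounded anisotropy and a generic diagram.
If each Voronoi vertex $c$ is the only point of $\R^d$ equidistant to the sites of $S(c)$, then the dual mesh triangulates $C$.
\end{corollary}
\begin{proof}
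The diagram of the sites $S(c)$ alone is generic and proper, and $c$ is its only vertex.
By~\eqref{eq:degree}, $c$ is positive.
\end{proof}

Combining Thm.~\ref{th:sign} with Lemmas~\ref{lem:proper} and~\ref{lem:width}, we obtain:

\begin{theorem}\label{th:width}
Let $Q$ be a $\mathcal C^1$ metric on $\R^d$ with bounded anisotropy, and suppose that no point has more than $d+1$ nearest sites.
If
\[ \width(c)>\kappa(c)\,r(c)^2 \]
at every Voronoi vertex $c$, then the dual mesh is an embedded triangulation of the convex hull of the sites.
\end{theorem}

The condition asks the ratio $\width/r$ to exceed $\kappa r$, and so it becomes weaker as the mesh is refined.

\section{Counterexamples}\label{sec:examples}

\noindent{\bf A folded dual}.
Let $d\ge3$, and write points as $(x,y,z)\in\R\times\R^{d-2}\times\R$.
Let $t_1,\dots,t_{d-1}$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^{d-2}$ (these are $\pm1$ when $d=3$).
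For small $\eps>0$, put $\eps'=\eps^2$, $s=(1-\eps^2)^{1/2}$, and $s'=(1-\eps'^2)^{1/2}$.
Consider two sets of $d+3$ sites:
\begin{align*}
V:&\quad a_\pm=(\pm s,0,\eps),& b_j&=(0,st_j,-\eps),& n_\pm&=(0,0,\pm2),\\
V':&\quad a'_\pm=(\pm s',0,-\eps'),& b'_j&=(0,s't_j,\eps'),& n'_\pm&=(0,0,\pm2).
\end{align*}
The sites $a_\pm,b_j$ form a nearly flat $d$-simplex, the \emph{sliver}.
In $V'$ the sliver has the opposite orientation.
Fix a smooth $\beta:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and let
\[ Q_{(x,y,z)}=\diag\big(1+\delta(z),\ (1-\delta(z))I_{d-2},\ 1\big),\qquad
\delta(z)=2(\eps+\eps')\,z\,\beta(z)/s^2 . \]
As $\eps\to0$, this smooth metric tends to the identity, uniformly with each of its derivatives.
Its effect is to make the sites $V$ behave as if they were at $V'$.

\begin{theorem}\label{th:fold}
For every $d\ge3$ and all small enough $\eps$, the anisotropic diagram of $V$ is generic and proper, and has the following properties.
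\begin{itemize}
\item[(i)] A homeomorphism of $\R^d$ carries each of its open and closed regions onto the corresponding region of the ordinary Voronoi diagram of $V'$, which is also generic.
\item[(ii)] Its dual mesh is not embedded: the interior of the sliver meets the interiors of other simplices.
\item[(iii)] One Voronoi vertex has $\width=(1-\eps)\kappa r^2$, and all others have $\width>\kappa r^2$.
\end{itemize}
\end{theorem}

The proof is in Appendix D.
By (i), the diagram is orphan-free, each of its faces is homeomorphic to a convex polyhedron, and its dual is abstractly a triangulated ball.
By (iii), the bound in Thm.~\ref{th:width} cannot be lowered to $\theta\kappa r^2$ for any $\theta<1$ and any $d\ge3$.

\medskip
\noindent{\bf A planar dual that contains no triangulation}.
The second example, constructed in Appendix E, shows that orphan-freedom cannot be dropped from Thm.~\ref{th:plane}(iv).
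In particular, the main dual cannot always be completed using the triangles that the orphans contribute.

\begin{theorem}\label{th:pentagon}
Let $V$ be the vertex set of a regular pentagon.
There is a smooth metric, equal to the identity outside a disk, whose ties have null measure, and for which no triangulation of $C$ consists of Delaunay triangles.
\end{theorem}

\section{Conclusion and Open Questions}

In the plane, embedding is a consequence of convexity alone, and orphans can only remove parts of the main dual.
In dimension three and above, a diagram with perfect topology may still have an inverted simplex.
There, embedding is decided by a sign at each Voronoi vertex, which can be negative only when the dual simplex has width at most $\kappa r^2$.

Two restrictions remain in our results.
The bound on the number of holes assumes tameness, and the criterion in higher dimensions assumes a generic proper diagram, so that it does not treat points with more than $d+1$ nearest sites.
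Also, the fold in Thm.~\ref{th:fold} can be undone by moving the vertices from $V$ to $V'$.
We do not know whether an anisotropic diagram in $\R^3$, all of whose faces are topological cells, can have a dual that admits no straight-line embedding at all.

\newpage
\section*{Appendix A}

\noindent{\bf Lemma~\ref{lem:clear}}
\emph{The pair $(p,S(p))$ is clear for every $p$.}
\begin{proof}
Let $\emptyset\ne\tau\subseteq S(p)$, and let $m$ be the value of $D(\cdot,p)$ on $\tau$.
The sublevel sets of $D(\cdot,p)$ are convex, so $D(\cdot,p)\le m$ on $P=\conv(\{p\}\cup\tau)$.
Suppose that a site $w\notin\tau$ lies in $P$.
If $w=p$, then $D(w,p)<m$, because the minimizer of $D(\cdot,p)$ is unique.
Otherwise, $w$ lies strictly between two points of $P$, and again $D(w,p)<m$.
This contradicts $\tau\subseteq S(p)$.
\end{proof}

\noindent{\bf Lemma~\ref{lem:proper}}
\emph{Bounded anisotropy, in either sense, implies that the diagram is proper.}
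\begin{proof}
Fix $y\in\inter C$.
In the anisotropic case, let $\rho=\dist(y,\partial C)$, let $\Delta$ be the diameter of $C$, and let $\mu_1\le\mu_2$ be the extreme eigenvalues of $Q_p$.
Some site $w$ has $(w-y)^tQ_p(p-y)\ge\rho\|Q_p(p-y)\|$.
Therefore
\[ D(w,p)-D(y,p)=(w-y)^tQ_p(w-y)-2(w-y)^tQ_p(p-y)\le\mu_2\Delta^2-2\rho\mu_1\|p-y\|, \]
which is negative for large $\|p\|$, since $\mu_2/\mu_1$ is bounded.

Assumption 1 of~\cite{CG15} is the following.
Given a segment $I$ with supporting line $\ell$, and a point $x^*\notin\ell$, we have $D(x^*,p)<D(m,p)$ for all $p$ of large enough norm that lie on the same side of $\ell$ as $x^*$, and for which the point $m\in\ell$ closest to $p$ under $D(\cdot,p)$ belongs to $I$.

Take $p\notin C$.
The segment $[y,p]$ leaves $C$ at a point $x$ of an edge $I=[u,u']$, and $D(x,p)<D(y,p)$.
Let $m$ minimize $D(\cdot,p)$ on $I$.
If $m$ is an endpoint, it is a site with $D(m,p)<D(y,p)$, as required.
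Otherwise $m$ is a local, and hence the global, minimizer on $\ell$.
Apply the assumption to $x^*=2u-y$, which is on the same side of $\ell$ as $p$.
For large $\|p\|$ we get $D(x^*,p)<D(m,p)<D(y,p)$.
Since the site $u$ lies between $y$ and $x^*$, it follows that $D(u,p)<D(y,p)$.
There are finitely many edges, so one bound on $\|p\|$ serves for all.
\end{proof}

\noindent{\bf Lemma~\ref{lem:blend}}
\emph{On a compact set, a stable property of $(p,Z(p))$ extends to $(p,Z_\eta(p))$ for small $\eta$.}
\begin{proof}
Otherwise, there are $\eta_k\to0$ and $p_k\in K$ for which $(p_k,Z_{\eta_k}(p_k))$ lacks the property.
Passing to a subsequence, assume that $p_k\to p\in K$, and that $Z_{\eta_k}(p_k)=\sigma$ does not depend on $k$.
By continuity, $\sigma\subseteq Z(p)$.
So $(p,\sigma)$ has the property, and then so does $(p_k,\sigma)$ for large $k$.
\end{proof}

\section*{Appendix B}

\noindent{\bf Lemma~\ref{lem:holes}}
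\emph{The main dual of a tame diagram with $k$ bounded orphans has at most $k$ holes.}
\begin{proof}
Let $X=\bigcup_v\overline{M(v)}$.
Orphans are connected and disjoint from $X$, and the ties have empty interior.
Hence every component of $\R^2\setminus X$ contains an orphan, and at most $k$ components are bounded.

Suppose that $y_1,\dots,y_{k+1}$ lie in distinct holes.
By Lem.~\ref{lem:complex}, the edges of the main dual form a plane graph, of which each hole is a bounded face.
The oriented boundary $z_i$ of the $i$-th hole is an integer cycle with winding number one about $y_i$, and zero about the other $y_j$.
Choose a link for each edge, and let $\tilde z_i$ be the cycle in $X$ obtained by replacing the edges of $z_i$ with their links.

By linear algebra, some nontrivial integer combination $\tilde z=\sum n_i\tilde z_i$ has winding number zero on each bounded component of $\R^2\setminus X$.
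The same is automatic on the unbounded ones.
Let $K$ be the union of the links and of the set of points about which $\tilde z$ has nonzero winding number.
Then $K$ is a compact subset of $X$.

Pick $j$ with $n_j\ne0$, and use~\eqref{eq:blend} with $f_v=\dist(\cdot,\overline{M(v)})$.
By tameness $Z(p)=A(p)$, so $y_j\notin\conv Z(p)$ on $K$.
By Lem.~\ref{lem:blend}, we may assume that $y_j\notin\conv Z_\eta(p)$ on $K$.
Thus $\varphi$ is defined and misses $y_j$ on an open set $W\supseteq K$.
A cycle in an open subset of the plane that has winding number zero about every point of the complement is null-homologous in that subset.
So $\tilde z$ bounds in $W$, and $\varphi(\tilde z)$ has winding number zero about $y_j$.

On the other hand, if $\gamma$ is one of the links, both $\varphi(\gamma(t))$ and the shadow $\bar\gamma(t)$ lie in $\conv Z_\eta(\gamma(t))$, which misses $y_j$.
Hence $\varphi(\tilde z)$ is homologous to $\sum n_iz_i$ in $\R^2\setminus\{y_j\}$, and its winding number is $n_j\ne0$, a contradiction.
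\end{proof}

\noindent{\bf Lemma~\ref{lem:wild}}
\emph{If a planar diagram is proper and orphan-free, and its ties have empty interior, then $C$ has a triangulation by Delaunay triangles with vertex set $V$.}
\begin{proof}
We approximate the diagram by a labeling in which reaching is automatic.
The lines through pairs of sites cut $C$ into finitely many polygons.
Choose a \emph{test point} in the interior of each.
A union of convex hulls of sets of sites covers $C$ as soon as it contains the test points.

Let $B$ be a closed disk with $C\subset\inter B$, so large that~\eqref{eq:far} holds on $\partial B$ for every test point.
Let $B'$ be the concentric disk whose radius is larger by one.
Apply Lem.~\ref{lem:blend} with $f_v=\dist(\cdot,R(v))$, to find $\eta<1$ such that:
\begin{itemize}
\item for $p\in B'$, the set $Z_\eta(p)$ is a Delaunay simplex, and $(p,Z_\eta(p))$ is clear;
\item for $p\in\partial B$, no test point lies in $\conv(\{p\}\cup Z_\eta(p))$.
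\end{itemize}

Choose finitely many points that are not ties, such that every point of $B$ is at distance less than $\eta$ from one of them.
Each $U(v)$ is open and connected, so we can join $v$ to the chosen points in $U(v)$ by polygonal paths inside $U(v)$.
Let $T_v$ be the union of $\{v\}$ and these paths, and let $T=\bigcup_vT_v$.
The sets $T_v$ are compact, path connected and disjoint.

Let $L(p)$ be the set of sites $v$ that minimize the Euclidean distance $\dist(p,T_v)$, and let
\[ \Omega=T\cup\{p\in B':\dist(p,T)<\eta\}\supseteq B. \]
On $T_v$ we have $L(p)=\{v\}=S(p)$, and elsewhere in $\Omega$ we have $L(p)\subseteq Z_\eta(p)$.
So $L$ is a labeling of $\Omega$, and each of its labels is a Delaunay simplex.

Let $p\in B$ and $v\in L(p)$, and let $x$ be a point of $T_v$ nearest to $p$.
The segment $[x,p]$ lies in $\Omega$ and, by the triangle inequality, its points other than $p$ have label $\{v\}$.
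Thus $v$ reaches $p$ in this labeling.
By Lem.~\ref{lem:complex}, the sets $\conv L(p)$, $p\in B$, and their faces form an embedded mesh with vertex set $V$.
By Lem.~\ref{lem:cover}, with $X_v=\{p\in\R^2:v\in L(p)\}$, it contains all test points, and hence covers $C$.
It remains only to triangulate each face by diagonals.
\end{proof}

\section*{Appendix C}

\noindent{\bf Lemma~\ref{lem:degree}}
\emph{A generic proper diagram has finitely many Voronoi vertices. Counted with signs, their simplices cover $C$ once, and form a chain whose boundary lies in $\partial C$.}
\begin{proof}
Call a set of sites \emph{outer} if it lies in a proper face of $C$.
The barycenter of any other set of sites is in $\inter C$.
Apply~\eqref{eq:far} to these finitely many barycenters, and to a fixed point $y_0\in\inter C$.
We get a closed ball $B$ with $C\subset\inter B$ such that, for all $p\notin\inter B$, the set $S(p)$ is outer and $y_0\notin\conv(\{p\}\cup S(p))$.

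The nearest sites of a Voronoi vertex are affinely independent, and so are not outer.
Hence all Voronoi vertices are in $\inter B$.
They form a closed set.
Near a vertex $c$ we have $S(p)\subseteq S(c)$, and the map
\[ H_c=(F_0-F_1,\dots,F_0-F_d) \]
is a local diffeomorphism.
So the vertices are isolated, and finite in number.

Let $N$ be the abstract complex of Delaunay simplices, and $N_0$ the subcomplex of outer ones.
The $d$-simplices of $N$ are the sets $S(c)$, none of them is in $N_0$, and there are no larger simplices.
Use~\eqref{eq:blend} with $f_v=D(v,\cdot)-\min_wD(w,\cdot)$, so that $Z=S$.
By Lem.~\ref{lem:blend}, for small $\eta$ the weights $\lambda_v$ are the barycentric coordinates of a map
\[ \lambda:(B,\partial B)\to(|N|,|N_0|), \]
and $y_0\notin[p,\varphi(p)]$ for $p\in\partial B$.
The image of the fundamental class of $(B,\partial B)$ is a simplicial chain $z=\sum_\sigma n_\sigma\sigma$ whose boundary lies in $N_0$.
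Here each $d$-simplex $\sigma$ is oriented by $\R^d$, and $n_\sigma$ is the degree of $\lambda$ over its interior.

We compute $n_\sigma$ at the barycenter of $\sigma$.
Its preimages are exactly the Voronoi vertices $c$ with $S(c)=\sigma$.
Near such a vertex $Z_\eta(p)=\sigma=\{v_0,\dots,v_d\}$, and $(\lambda_{v_i}-\lambda_{v_0})_{i=1}^d$ is $H_c$ times a positive continuous function.
These differences are affine coordinates on $\sigma$, with the same orientation as $(\lambda_{v_i})_{i=1}^d$, which is the sign of $\det[v_i-v_0]$.
Hence the local degree at $c$ is $\sgn J(c)$, and $z=\sum_c\sgn J(c)\,S(c)$.
This proves the claim about the boundary.

Finally, $\varphi(\partial B)\subseteq\partial C$, so the degree of $\varphi|_B$ is constant over $\inter C$.
It equals one, because $\varphi|_{\partial B}$ is homotopic to the inclusion in $\R^d\setminus\{y_0\}$.
The map $\varphi$ is the composition of $\lambda$ with the map $|N|\to\R^d$ that is affine on simplices and fixes the sites.
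So, over a point $y\in\inter C$ that avoids the images of all lower-dimensional simplices, its degree is the sum of the $n_\sigma$ with $y\in\conv\sigma$.
This is~\eqref{eq:degree}.
\end{proof}

\noindent{\bf Lemma~\ref{lem:face}}
\emph{Simplices that tile $C$ and match along their interior facets meet in common faces.}
\begin{proof}
Let $x$ lie in two of the simplices, $P$ and $P'$.
Choose an open ball $O$ around $x$ that meets only those simplices and facets that contain $x$.
Inside the convex set $O\cap\inter C$, join an interior point of $P$ to an interior point of $P'$ by a segment that avoids all faces of dimension at most $d-2$.
Whenever the segment leaves a simplex, it does so through the relative interior of a facet that contains $x$, and it enters the second simplex having that facet.
In these two simplices, the smallest face containing $x$ is the same.
By induction, this face is common to $P$ and $P'$.
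Thus every point of $P\cap P'$ is in the convex hull of their common vertices.
\end{proof}

\section*{Appendix D: The folded dual}

\begin{proof}[Proof of Theorem~\ref{th:fold}]
The diagram is proper by Lem.~\ref{lem:proper}.
For $p=(x,y,z)$, set
\[ X=s(1+\delta(z))x,\qquad Y=s(1-\delta(z))y,\qquad g(z)=s^2\delta(z)-2(\eps+\eps')z. \]
Then $(X,Y,z)$ are global smooth coordinates.
The function $g$ vanishes on $[-1,1]$, and $|g(z)|\le4\eps|z|$ everywhere.
Expanding $D(v,p)-p^tQ_pp=v^tQ_pv-2v^tQ_pp$ gives
\begin{equation}\label{eq:values}
\begin{aligned}
&1\mp2X+2\eps'z+g(z)&&\text{for }v=a_\pm,\\
&1-2t_j^tY-2\eps'z-g(z)&&\text{for }v=b_j,\\
&4\mp4z&&\text{for }v=n_\pm.
\end{aligned}
\end{equation}
With $g$ replaced by zero, these are the values of $\|v'-p'\|^2-\|p'\|^2$ at $p'=(X/s',Y/s',z)$, for the corresponding sites $v'\in V'$.

\medskip
\noindent{\bf The homeomorphism}.
For $|z|\le1$, let $\Phi(p)=(X/s',Y/s',z)$.
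By~\eqref{eq:values}, it matches the sets of nearest sites of the two diagrams.
For $|z|\ge1$, subtract the values~\eqref{eq:values} from $4-4|z|$, which is the value of the nearer of $n_\pm$, and divide by two.
The nearest sites are then those that attain the largest of the numbers
\[ \pm X-\alpha_+,\qquad t_j^tY-\alpha_-,\qquad 0,\qquad\text{where}\quad
\alpha_\pm=\tfrac12\big(4|z|-3\pm(2\eps'z+g(z))\big). \]
Let $\alpha'_\pm$ be the same quantities with $g=0$.
All four are positive if $\eps<1/6$.

Let $h_\pm$ be the homeomorphism of $[0,\infty)$ that maps $[0,\alpha_\pm]$ linearly onto $[0,\alpha'_\pm]$, and is a translation on the rest.
The function $\psi(Y)=\max_jt_j^tY$ is positively homogeneous, and $\psi(Y)\ge\|Y\|/(d-2)$.
Let $X'$ and $Y'$ be the positive multiples of $X$ and $Y$ with
\[ |X'|=h_+(|X|),\qquad \psi(Y')=h_-(\psi(Y)), \]
and put $\Phi(p)=(X'/s',Y'/s',z)$.
The numbers $|X|-\alpha_+$ and $|X'|-\alpha'_+$ are either equal or both negative, and the same is true of $\psi(Y)-\alpha_-$ and $\psi(Y')-\alpha'_-$.
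The sign of $X$ and the indices attaining $\psi(Y)$ are unchanged.
So $\Phi$ again matches the sets of nearest sites.
The two definitions agree at $|z|=1$, where $g=0$, and exchanging $\alpha_\pm$ with $\alpha'_\pm$ gives a continuous inverse.
Thus $\Phi$ is the required homeomorphism.

\medskip
\noindent{\bf The Voronoi vertices}.
The sites $n_+$ and $n_-$ are never both nearest, since they tie only at $z=0$, where one of $a_\pm$ is closer.
So a Voronoi vertex is nearest to at least $d$ of the $d+1$ sites of the sliver.
These include both $a_\pm$, or all the $b_j$, which forces $X=0$ or $Y=0$, respectively.
For $|z|\ge1$, those sites would then be farther than one of $n_\pm$.
Hence all Voronoi vertices have $|z|<1$.

In this range, the sites of the sliver all tie only at the origin, where they are closer than $n_\pm$.
So the origin is a Voronoi vertex dual to the sliver.
Every other vertex is dual to one of $n_\pm$ together with $d$ sites of the sliver.
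At $\eps=0$, any $d$ sites of the sliver affinely span the hyperplane $z=0$.
Hence each of these other simplices, and its counterpart in $V'$, tends to the same nondegenerate simplex as $\eps\to0$.
The sliver is nondegenerate, as computed below.
It is mapped to its counterpart by $\diag(s'/s,\dots,s'/s,-\eps'/\eps)$, which reverses orientation.
In particular, the ordinary diagram of $V'$ is generic, and (i) is proved.

For $|z|<1$, the map $\Phi$ is an orientation-preserving diffeomorphism, under which the differences $F_0-F_i$ become their Euclidean counterparts for $V'$.
Therefore $J(c)\ne0$, and $J(c)>0$ exactly when $S(c)$ has the same orientation as its counterpart.
The diagram is thus generic, and the origin is its only negative vertex.
By~\eqref{eq:degree}, almost every point of the sliver lies in two other simplices, which proves (ii).

\medskip
\noindent{\bf The widths}.
At the origin, $Q=I$, $r=1$, and $\kappa=\delta'(0)=2(\eps+\eps')/s^2=2\eps/(1-\eps)$.
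Let $(u_x,u_y,u_z)$ be a unit vector, with $u_z\ge0$ without loss of generality.
Comparing the highest $a_\pm$ with the lowest $b_j$, the extent of the sliver in this direction is at least
\[ s|u_x|+s\,\psi(-u_y)+2\eps u_z\ \ge\ 2\eps\,(|u_x|+\|u_y\|+u_z)\ \ge\ 2\eps, \]
provided that $2\eps\le s/(d-2)$.
The vertical direction attains this value, so $\width=2\eps=(1-\eps)\kappa r^2$.
The other simplices have nondegenerate limits, so their widths are bounded below.
The circumcenters $\Phi(c)$ of their counterparts are bounded, and hence so is $r(c)$.
Since $\kappa=O(\eps)$ everywhere, (iii) follows.
\end{proof}

\section*{Appendix E: The pentagon}

\begin{proof}[Proof of Theorem~\ref{th:pentagon}]
Identify $\R^2$ with $\mathbb C$, and let $v_j=\omega^j$, where $\omega=e^{2\pi i/5}$ and indices are taken modulo $5$.
The \emph{ear} at $j$ is $\{v_{j-1},v_j,v_{j+1}\}$.
Every triangulation of the pentagon with vertices in $V$ contains ears at two non-adjacent vertices.
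Since $v_2$ and $v_3$ are adjacent, it suffices to find a metric for which none of the ears at $-1,0,1$ is Delaunay.

For $q\in\mathbb C$ with $|q|<1$, let $Q(q)$ be the matrix of the real-linear map $x\mapsto x+q\bar x$.
It is symmetric, with eigenvalues $1\pm|q|$.
If $Q_p=Q(q)$ and $\xi=Q_pp$, then
\[ D(v_j,p)=1+p^tQ_pp+h_j,\qquad h_j=\re(q\,\bar\omega^{2j})-2\re(\xi\,\bar\omega^{j}). \]
By Fourier inversion, $(\xi,q)\mapsto h$ is a linear isomorphism from $\mathbb C^2$ onto $\R^5$ modulo constant vectors.
The $k$-th coordinate vector $e_k$ corresponds to $(\xi,q)=\frac15(-\omega^k,2\omega^{2k})$.
The ear at $j$ is contained in $S(p)$ exactly when $h$ is, modulo constants, a nonnegative combination of $e_{j+2}$ and $e_{j+3}$.

Let $\Sigma_j$ be the closed sector spanned by $-\omega^{j+2}$ and $-\omega^{j+3}$, which consists of the directions within $\pi/5$ of $v_j$.
Let $\ell:\mathbb C\to\mathbb C$ be the continuous map that is real-linear on each of these five sectors, with $\ell(-\omega^k)=2\omega^{2k}$.
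We have shown that
\begin{equation}\label{eq:ear}
\text{the ear at $j$ is contained in $S(p)$}\iff \xi\in\Sigma_j\ \text{ and }\ q=\ell(\xi).
\end{equation}
Since $\omega^{2k}$ and $\omega^{2k+2}$ are independent over $\R$, the map $\ell$ vanishes only at $0$.

The union $\Sigma=\Sigma_{-1}\cup\Sigma_0\cup\Sigma_1$ contains no negative real number.
Hence, with $\chi(\xi)=\max\{0,1-|\xi|\}$, we have $\xi+\chi(\xi)\ne0$ on $\Sigma$.
The function
\[ q_0(\xi)=\ell(\xi)-\ell(\xi+\chi(\xi)) \]
is continuous and vanishes for $|\xi|\ge1$, and $|q_0-\ell|$ is bounded below on $\Sigma$ by a positive constant.
Approximate $q_0$ uniformly by a smooth function $q_1$, vanishing for $|\xi|\ge2$, such that $q_1\ne\ell$ on $\Sigma$.

We may also assume that each equation $h_j=h_k$, $j\neq k$, with $q=q_1(\xi)$, holds only on a null set of points $\xi$.
Indeed, add to $q_1$ a small complex multiple of a smooth function that is positive for $|\xi|<2$ and zero elsewhere.
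At each $\xi$ with $|\xi|<2$, the equation then holds only for multipliers on a real line, so almost every multiplier works by Fubini's theorem.
For $|\xi|\geq 2$, the solutions lie on a line.

Finally, rescale by setting $q_t(\xi)=t\,q_1(\xi/t)$ for small $t>0$.
By homogeneity, $q_t\ne\ell$ on $\Sigma$, and the null sets remain null.
The function $q_t$ is $O(t)$, has derivative $O(1)$, and vanishes for $|\xi|\ge2t$.
Therefore
\[ \Psi(\xi)=Q(q_t(\xi))^{-1}\xi \]
differs from the identity by a smooth compactly supported map with derivative $O(t)$, and is a diffeomorphism of the plane when $t$ is small.
Define the metric by $Q_{\Psi(\xi)}=Q(q_t(\xi))$.
It is smooth, equals the identity outside a disk, and has ties of null measure.
At $p=\Psi(\xi)$ we have $Q_pp=\xi$ and $q=q_t(\xi)$.
By~\eqref{eq:ear}, none of the ears at $-1,0,1$ is Delaunay.
\end{proof}

\end{document}
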